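\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\Sign}{sign}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\scal}{scal}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\latc}{\mathrm{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}
\let\eps\varepsilon
\let\phy\varphi
\let\thet\vartheta
\let\del\partial

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

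\title{The gluing formula for the extended $\nu$-invariant via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Crowley, Goette and Nordstr\"om expressed the extended $\nu$-invariant of an
  extra-twisted connected sum through its two halves and an explicit gluing
  term, and deduced that the moduli space of holonomy $G_2$-metrics can be
  disconnected. We give a short proof of their formula, for all gluing angles
  and all cyclic groups. The integer part of the spinor $\eta$-invariant is
  determined by a single inequality, which makes the tangential Dirac operator
  definite on the Cauchy data of each half.
\end{abstract}

\maketitle

A closed $7$-manifold with a metric of holonomy~$G_2$ has an integer invariant
\[
  \bar\nu(M,g)=3\,\eta(B_M)-24\,\eta(D_M)\;,
\]
where $B_M$ is the odd signature operator and $D_M$ is the spin Dirac operator.
It was introduced by Crowley, Goette and Nordstr\"om~\cite{CGN} as a refinement
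of the $\Z/48$-valued invariant of~\cite{CrN}, and it is locally constant on
the $G_2$-moduli space. They computed it for extra-twisted connected
sums~\cite{xtcs}, which generalise the twisted connected sums
of~\cite{Kovalev,CHNP}. Such a manifold is glued from two halves
$M_\pm=(V_\pm\times S^1)/\Gamma_\pm$, where $V_\pm$ is an asymptotically
cylindrical Calabi-Yau $3$-fold and $\Gamma_\pm\cong\Z/k_\pm$. The two circle
factors meet at an angle~$\thet\in(0,\pi)$.

This note gives a new proof of the main theorem of~\cite{CGN}. The
integer~$m_\rho(\latc;N_+,N_-)$ and the contributions~$\bar\nu(M_\pm,g)$ are
those of that paper; they are recalled in Definitions~\ref{def:mrho}
and~\ref{def:halves}.

\begin{Thm}[{\cite[Theorem~1]{CGN}}]\label{Thm:main}
  Let $(M,g)$ be an extra-twisted connected sum with gluing angle~$\thet$, and
  put $\rho=\pi-2\thet$. Then the limits defining $\bar\nu(M_\pm,g)$ exist, and
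  \[
    \bar\nu(M,g)=\bar\nu(M_+,g)+\bar\nu(M_-,g)
    -72\,\frac\rho\pi+3\,m_\rho(\latc;N_+,N_-)\;.
  \]
\end{Thm}

\begin{Cor}[{\cite[Corollary~2]{CGN}}]\label{Cor:main}
  If $k_\pm\le2$, then $\bar\nu(M,g)=-72\frac\rho\pi+3\,m_\rho(\latc;N_+,N_-)$.
  In particular, $\bar\nu$ vanishes on ordinary twisted connected sums, where
  $k_\pm=1$ and $\rho=0$.
\end{Cor}

For instance, Examples~8.1 and~8.17 of~\cite{xtcs} have $m_\rho=0$ and
$\thet=\frac\pi4$, $\frac\pi6$, so $\bar\nu=-36$, $-48$. Both are diffeomorphic
to ordinary twisted connected sums, so their moduli spaces are disconnected.
We have nothing to add to the construction and classification of these
examples, for which see~\cite[Section~3]{CGN}.

The difficulty in Theorem~\ref{Thm:main} lies with~$D_M$. Gluing formulas for
$\eta$-invariants contain an integer term that depends on small eigenvalues.
For~$B_M$, Kirk and Lesch~\cite{KiLe} determined this term using Hodge theory.
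For~$D_M$, the argument in \cite[Section~5]{CGN} inserts a second long
cylinder, excludes small eigenvalues on the halves by Cheeger's inequality,
passes to the closed manifold by expanding and cutting off eigenspinors, and
then computes the spectral flow of Bunke's nonlocal family of
operators~\cite{Bunke}.

We replace these steps by one inequality, Proposition~\ref{prop:ineq}, which
follows from the Lichnerowicz formula and a Poincar\'e inequality. Its
important feature is that the boundary term is kept. Applied to harmonic
spinors, the inequality says that the Cauchy data space of each half is the
graph of a contraction. We can scale both contractions to zero without
changing the intersection of their graphs, and this shows that the integer term
vanishes. If instead we add the inequalities for the two halves, the boundary
terms cancel, and we get the spectral gap needed to pass to the $G_2$-metric.
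Finally, the existence of the limits follows from the integrality
of~$\bar\nu$, so we need no variation formula on manifolds with boundary.

The modified Dirac operator, the Lagrangians and their description by angles,
and the symmetry behind Corollary~\ref{Cor:main} are taken from~\cite{CGN},
where the formula of Lichnerowicz and Kato's inequality are also used. The idea
of deforming Cauchy data spaces to spectral subspaces is due to
Nicolaescu~\cite{Nico} and Kirk and Lesch~\cite[Section~8]{KiLe}, who do so by
stretching the neck. No result of~\cite{CGN} is assumed. Besides standard index
theory, we quote the existence theorem for the metric
(Theorem~\ref{thm:exist}) and two general formulas from~\cite{KiLe}
(Theorems~\ref{thm:KLsign} and~\ref{thm:KL}). The first two of these are also
inputs to~\cite{CGN}, and the third takes the place of Bunke's formula.

Section~\ref{sec:nu} fixes conventions for $\eta$-invariants, and
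Section~\ref{sec:xtcs} describes the manifolds. The signature operator is
treated in Section~\ref{sec:sign}. Section~\ref{sec:spin} contains the new
argument and the proof of Theorem~\ref{Thm:main}. Cohomology has real
coefficients throughout.

\section{The extended \texorpdfstring{$\nu$}{nu}-invariant}\label{sec:nu}

We recall why $\bar\nu$ is an integer, how $\eta$-invariants vary, and which
boundary conditions will be used. We write $h(P)=\dim\ker P$.

\subsection{Integrality}\label{sub:int}
Let $M$ be a closed Riemannian spin $7$-manifold. The odd signature operator
is $B_M=(-1)^{p+1}(*d-d*)$ on~$\Omega^{2p}(M)$. Its Clifford multiplication
satisfies
\begin{equation}\label{eq:vol}
  c_{e_1}\cdots c_{e_7}=1
\end{equation}
for oriented orthonormal frames. The sign convention of~\cite{APS} amounts to
requiring~\eqref{eq:vol} on the real spinor bundle~$SM$ as well.

Suppose that $M$ has a parallel unit spinor. Choose a compact spin manifold~$W$
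with boundary~$M$ and a metric that is a product near~$M$. By the index
theorem~\cite{APS} and the identity of characteristic forms
in~\cite[equation~(1)]{CrN},
\[
  \bar\nu(M,g)\equiv\int_W\bigl(3L-48\widehat A\,\bigr)
  =\int_W\bigl(e(TW)-2e(S^+W)\bigr)\mod\Z\;.
\]
Both $TW$ and $S^+W$ have a parallel unit section near the boundary, so the two
Euler forms integrate to relative Euler numbers. Hence $\bar\nu(M,g)\in\Z$, as
observed in~\cite{CGN}.

\subsection{The variation formula}\label{sub:var}
Let $(P_w)_{w\in[0,1]}$ be a smooth family of selfadjoint operators of Dirac
type on a closed manifold. Suppose that $\delta>0$ and that $\pm\delta$ is
never an eigenvalue. Then
\begin{equation}\label{eq:var}
  \eta(P_w)-\sum_{\abs\lambda<\delta}\Sign\lambda
\end{equation}
is smooth in~$w$, where the sum runs over eigenvalues of~$P_w$ and $\Sign0=0$.
Its derivative is the integral of a universal local expression in finitely many
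derivatives of the coefficients of $P_w$ and~$\dot P_w$, which is linear
in~$\dot P_w$; see~\cite[Section~1.13]{Gilkey}. When the metric varies, we
identify the bundles as in~\cite{BG} and multiply by the square root of the
ratio of the volume forms, so that all operators act on one Hilbert space.

\subsection{Boundary conditions and the Maslov angle}\label{sub:bc}
Let $P$ be a real selfadjoint operator of Dirac type on a closed
manifold~$Y=Y_+\cup_XY_-$. Assume that near~$X$ the metric is a product and
\[
  P=\gamma(\del_t+A)\;,\qquad\gamma^2=-1\;,\quad\gamma^*=-\gamma\;,\quad
  A^*=A\;,\quad\gamma A=-A\gamma\;,
\]
where $t$ increases towards~$Y_+$ and $\gamma$, $A$ do not depend on~$t$. A
closed subspace~$\Lambda$ of a $\gamma$-invariant space is \emph{Lagrangian} if
$\gamma\Lambda=\Lambda^\perp$. Write $R_\Lambda$ for the orthogonal reflection
that fixes~$\Lambda$; it anticommutes with~$\gamma$.

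Let $F_+$ and $F_-$ be the closed spans in~$L^2(X)$ of the eigenspaces of~$A$
for positive and negative eigenvalues. Given Lagrangians $L_\pm\subset\ker A$,
put
\[
  K_\pm=F_\pm\oplus L_\pm\;.
\]
Let $P_\pm$ denote $P|_{Y_\pm}$ acting on sections whose boundary value is
orthogonal to~$K_\pm$. This operator is selfadjoint, and its $\eta$-invariant
is denoted by~$\eta(P_\pm;L_\pm)$.

Regard $\gamma$ as a complex structure on~$\ker A$. Then $-R_{L_+}R_{L_-}$ is
unitary, with eigenvalues $e^{\beta_j\gamma}$, say. Let $\saw$ be the odd
$2\pi$-periodic function with $\saw\beta=\beta/\pi$ for $\abs\beta<\pi$. The
\emph{Maslov angle} of~\cite{LW}, \cite[Definition~8.14]{KiLe} is
\begin{equation}\label{eq:maslov}
  m(L_+,L_-)=\sum_j\saw\beta_j\;.
\end{equation}
For two real lines in a complex line we have
\begin{equation}\label{eq:lines}
  L_-=e^{\thet\gamma}L_+\quad\Longrightarrow\quad
  -R_{L_+}R_{L_-}=e^{(\pi-2\thet)\gamma}\;.
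\end{equation}

\section{Extra-Twisted Connected Sums}\label{sec:xtcs}

We describe the construction in the notation of~\cite{CGN}. A quantity
depending on a length~$\ell$ will be called \emph{negligible} if it
is~$O(e^{-a\ell})$ for some~$a>0$. For tensors and for coefficients of
operators, we require this in each $C^k$-norm. The letter~$\eps$ denotes a
negligible positive number and $C$ a constant independent of all lengths; both
may change from line to line. All lengths are assumed to be sufficiently large.

\subsection{The gluing construction}\label{sub:glue}
Let $V_\pm$ be a Calabi-Yau $3$-fold with one end
$(0,\infty)\times S^1\times\Sigma_\pm$, where $\Sigma_\pm$ is a K3 surface with
a hyper-K\"ahler triple $(\omega^I_\pm,\omega^J_\pm,\omega^K_\pm)$. Let
$t_\pm$, $u_\pm$ be the coordinates on the first two factors. On the end, the
K\"ahler form~$\omega_\pm$ and the holomorphic volume form~$\Omega_\pm$ differ
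from
\[
  dt_\pm\wedge du_\pm+\omega^I_\pm\qquad\text{and}\qquad
  (du_\pm-i\,dt_\pm)\wedge(\omega^J_\pm+i\omega^K_\pm)
\]
by differentials of forms that decay exponentially with all derivatives.

The group $\Gamma_\pm\cong\Z/k_\pm$ acts on~$V_\pm$ by automorphisms. On the
end it acts only on the circle, by a free rotation. It also rotates a second,
exterior circle with coordinate~$v_\pm$ freely. Then
$M_\pm=(V_\pm\times S^1)/\Gamma_\pm$ carries the torsion-free $G_2$-structure
$dv_\pm\wedge\omega_\pm+\Re\Omega_\pm$, with metric~$g_\pm$. Its cross-section
at infinity is the product of~$\Sigma_\pm$ and a flat torus. We assume that
both cross-sections are identified isometrically with $X=\Sigma\times T^2$, in
such a way that
\begin{equation}\label{eq:match}
  \begin{aligned}
    \del_{v_-}&=\cos\thet\,\del_{v_+}+\sin\thet\,\del_{u_+}\;,&\qquad
    \omega^I_-+i\omega^J_-&=e^{i\thet}(\omega^I_+-i\omega^J_+)\;,\\
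    \del_{u_-}&=\sin\thet\,\del_{v_+}-\cos\thet\,\del_{u_+}\;,&
    \omega^K_-&=-\omega^K_+
  \end{aligned}
\end{equation}
for some $\thet\in(0,\pi)$.

Put $M_{\pm,\ell}=M_\pm\setminus\{t_\pm>\ell+2\}$. Fix a smooth cutoff
function~$\chi$ with $\chi=0$ on~$(-\infty,0]$ and $\chi=1$ on~$[1,\infty)$.
Multiplying the decaying forms above by $1-\chi(t_\pm-\ell)$ gives a closed
$G_2$-structure~$\phy_{\pm,\ell}$ on~$M_{\pm,\ell}$ that is cylindrical for
$t_\pm\ge\ell+1$. By~\eqref{eq:match}, these fit together to a
$G_2$-structure~$\phy_\ell$ on
\[
  M_\ell=M_{+,\ell}\cup_XM_{-,\ell}\;,\qquad\text{where }t_++t_-=2\ell+4\;.
\]
It determines the spin structure and the orientation. If $t$ is a coordinate on
the neck with $dt=dt_-=-dt_+$, then the volume form there is
\begin{equation}\label{eq:orient}
  dt\wedge dv_+\wedge du_+\wedge\vol_\Sigma\;.
\end{equation}

\begin{thm}[{\cite[Theorem~5.34]{Kovalev}, \cite[Section~6]{Langlais}}]
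  \label{thm:exist}
  For all large~$\ell$, there is a torsion-free
  $G_2$-structure~$\bar\phy_\ell$ on~$M_\ell$ such that
  $\bar\phy_\ell-\phy_\ell$ is negligible.
\end{thm}

Let $\bar g_\ell$ be its metric. An \emph{extra-twisted connected sum} is a
manifold $(M,g)=(M_\ell,\bar g_\ell)$ with $\ell$ sufficiently large.

\subsection{Configuration angles}\label{sub:angles}
Let $N_\pm$ be the image of $H^2(V_\pm;\Z)$ in the K3 lattice
$\latc=H^2(\Sigma;\Z)$; we use the same letter for its real span. It contains
$[\omega^I_\pm]$. It is orthogonal to $[\omega^J_\pm]$ and~$[\omega^K_\pm]$, by
Stokes' theorem applied to the product of~$\Omega_\pm$ with a closed $2$-form.
Hence
\[
  N_\pm=\R[\omega^I_\pm]\oplus\bigl(N_\pm\cap H^{2,-}(\Sigma)\bigr)\;.
\]
So $N_\pm^\perp$ is the same for the intersection form and for the
$L^2$-metric, and the reflection~$R_\pm$ fixing~$N_\pm$ preserves the selfdual
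and antiselfdual parts of~$H^2(\Sigma)$.

Let $\alpha^+_1,\alpha^+_2,\alpha^+_3$ and
$\alpha^-_1,\dots,\alpha^-_{19}\in(-\pi,\pi]$ be the arguments of the
eigenvalues of $R_+R_-$ on $H^{2,+}(\Sigma)$ and on~$H^{2,-}(\Sigma)$. Each list
is symmetric under $\alpha\mapsto-\alpha$ modulo~$2\pi$. On $H^{2,+}(\Sigma)$,
the $R_\pm$ are half-turns about axes that meet at the angle~$\thet$. So the
$\alpha^+_j$ are $0$, $2\thet$ and $-2\thet$ modulo~$2\pi$.

\begin{dfn}\label{def:mrho}
  For $\rho=\pi-2\thet$, put
  \[
    m_\rho(\latc;N_+,N_-)=\Sign\rho\,\Bigl(
    \#\bigl\{j\bigm|\alpha^-_j\in\{\pi-\abs\rho,\pi\}\bigr\}-1
    +2\,\#\bigl\{j\bigm|\alpha^-_j\in(\pi-\abs\rho,\pi)\bigr\}\Bigr)\;.
  \]
\end{dfn}

\subsection{Gluing metrics}\label{sub:metric}
We equip $M_{\pm,\ell}$ with the metric
\[
  g_{\pm,\ell}=\bigl(1-\chi(t_\pm-\ell)\bigr)\,g_\pm
  +\chi(t_\pm-\ell)\,(dt_\pm^2+g_X)\;.
\]
It is a product near the boundary, the field~$\del_{v_\pm}$ is parallel, and
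the scalar curvature is negligible.

It will be useful to cut $M_\ell$ slightly off centre. From now on, let
\begin{equation}\label{eq:lengths}
  \abs{\ell_+-\ell_-}\le1\qquad\text{and}\qquad
  \ell=\tfrac12(\ell_++\ell_-)\;.
\end{equation}
Then $M_\ell=M_{+,\ell_+}\cup_XM_{-,\ell_-}$, and the metrics
$g_{\pm,\ell_\pm}$ define a metric~$g^\circ$ on~$M_\ell$. By
Theorem~\ref{thm:exist}, the difference $g^\circ-\bar g_\ell$ is negligible,
uniformly in~$\ell_\pm$. The metrics
\[
  g_w=(1-w)\,g^\circ+w\,\bar g_\ell\;,\qquad w\in[0,1]\;,
\]
have uniformly bounded geometry and volume~$O(\ell)$.

\section{The Signature Eta Invariant}\label{sec:sign}

Here we take the same route as~\cite[Section~4]{CGN}, with a shorter evaluation
of the Maslov angle.

As in~\cite[Section~8]{KiLe}, identify an even form~$\omega$ along~$X$ with
$\omega|_X+(*\omega)|_X\in\Omega^\bullet(X)$. For the odd signature operator,
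$\ker A$ then becomes the space~$H^\bullet(X)$ of harmonic forms, and $\gamma$
acts as~$\pm*_X$ in each degree. In degree~$3$ the sign is~$+$, because
$\gamma(dt\wedge\beta)=dt\wedge*_X\beta$ for $\beta\in\Omega^3(X)$. By
Poincar\'e-Lefschetz duality, the subspaces
\[
  L_{B_\pm}=\im\bigl(H^\bullet(Y_\pm)\to H^\bullet(X)\bigr)
\]
are Lagrangian.

\begin{thm}[{\cite[equation~(8.32)]{KiLe}}]\label{thm:KLsign}
  Let $Y=Y_+\cup_XY_-$ be a closed oriented Riemannian $7$-manifold that is a
  product near~$X$. Then
  \[
    \eta(B_Y)=\eta(B_+;L_{B_+})+\eta(B_-;L_{B_-})+m(L_{B_+},L_{B_-})\;.
  \]
\end{thm}

Let $B_{\pm,\ell}$ denote the odd signature operator
of~$(M_{\pm,\ell},g_{\pm,\ell})$.

\begin{prop}\label{prop:B}
  Up to a negligible error, the odd signature operator
  of~$(M_\ell,\bar g_\ell)$ has $\eta$-invariant
  \[
    \eta(B_{+,\ell_+};L_{B_+})+\eta(B_{-,\ell_-};L_{B_-})
    -16\,\frac\rho\pi+m_\rho(\latc;N_+,N_-)\;.
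  \]
\end{prop}

\begin{proof}
  The kernel of the odd signature operator has constant dimension along the
  path~$g_w$. By Section~\ref{sub:var}, replacing $\bar g_\ell$ by~$g^\circ$
  changes its $\eta$-invariant by a negligible amount. So by
  Theorem~\ref{thm:KLsign}, it remains to compute $m(L_{B_+},L_{B_-})$.

  The reflections in~$L_{B_\pm}$ preserve degrees. For $p<3$, the space
  $H^p(X)\oplus H^{6-p}(X)=H^p(X)\oplus\gamma H^p(X)$ is the complexification
  of~$H^p(X)$, and the product of the reflections is the complexification of a
  real map. Its angles are symmetric and contribute nothing
  to~\eqref{eq:maslov}.

  On $H^3(X)=H^2(\Sigma)\otimes H^1(T^2)$ we have $\gamma=*_\Sigma\otimes J$,
  where $J=*_{T^2}$. By \eqref{eq:match} and~\eqref{eq:orient},
  $J\,dv_+=du_+$ and $dv_-=e^{\thet J}dv_+$. The group~$\Gamma_\pm$ acts
  trivially on the cohomology of $\Sigma\times S^1\times S^1$, so by averaging
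  we may compute $L_{B_\pm}$ on~$V_\pm\times S^1$. By the K\"unneth formula, its
  part of degree~$3$ is $N_\pm\,dv_\pm\oplus N'_\pm\,du_\pm$ for some
  subspace~$N'_\pm$, and $N'_\pm=N_\pm^\perp$ because it is Lagrangian. Its
  reflection is therefore $R_\pm\otimes R_{\R dv_\pm}$. By~\eqref{eq:lines},
  minus the product of the two reflections is $R_+R_-\otimes e^{\rho J}$. Since
  $\gamma=\pm J$ on $H^{2,\pm}(\Sigma)\otimes H^1(T^2)$, we obtain
  \[
    m(L_{B_+},L_{B_-})
    =\sum_{j=1}^3\saw(\alpha^+_j+\rho)-\sum_{j=1}^{19}\saw(\alpha^-_j+\rho)\;,
  \]
  where we have used the symmetry of the~$\alpha_j^-$.

  The $\alpha^+_j$ are $0$ and $\pm(\pi-\abs\rho)$. By the symmetry of both
  lists, the right hand side is odd in~$\rho$, as is~$m_\rho$. So assume that
  $\rho>0$. The first sum is
  $\saw\rho+\saw\pi+\saw(2\rho-\pi)=3\rho/\pi-1$. For $\alpha\in(-\pi,\pi]$, the
  difference $(\alpha+\rho)/\pi-\saw(\alpha+\rho)$ is $0$, $1$ or~$2$ according
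  as $\alpha$ is less than, equal to or greater than~$\pi-\rho$. Moreover
  $\sum_j\alpha^-_j=\pi\,\#\{j\mid\alpha^-_j=\pi\}$. Hence the second sum is
  \[
    19\,\frac\rho\pi+\#\{j\mid\alpha^-_j=\pi\}-\#\{j\mid\alpha^-_j=\pi-\rho\}
    -2\,\#\{j\mid\alpha^-_j>\pi-\rho\}\;.
  \]
  The difference of the two sums is $-16\rho/\pi+m_\rho(\latc;N_+,N_-)$.
\end{proof}

\section{The Spinor Eta Invariant}\label{sec:spin}

We first show, for any operator of Dirac type, that a sign condition on Cauchy
data removes the integer term from the gluing formula. We then verify this
condition for the Dirac operators that appear in the definition
of~$\bar\nu(M_\pm,g)$.

\subsection{A Gluing Criterion}\label{sub:crit}
We return to the setting of Section~\ref{sub:bc} and complexify all spaces. Let
$\Lambda_\pm\subset L^2(X)$ be the \emph{Cauchy data space} of~$Y_\pm$, that
is, the closure of the space of boundary values of smooth solutions of
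$P\psi=0$ on~$Y_\pm$. Its smooth elements are boundary values of smooth
solutions. We need the following standard facts,
see~\cite[Section~2]{KiLe}. The space~$\Lambda_\pm$ is Lagrangian, the
orthogonal projections onto $\Lambda_\pm$ and~$K_\pm$ differ by a smoothing
operator, and
\begin{equation}\label{eq:kernels}
  \ker P_\pm\cong\Lambda_\pm\cap K_\pm^\perp\;,\qquad
  \ker P\cong\Lambda_+\cap\Lambda_-\;.
\end{equation}

A Lagrangian~$\Lambda$ is the graph of a unitary map~$\Phi(\Lambda)$ from the
$i$-eigenspace of~$\gamma$ to its $(-i)$-eigenspace, namely the restriction
of~$R_\Lambda$. Put
\[
  U_+=\Phi(K_+)\Phi(\Lambda_+)^*\;,\qquad
  U_-=\Phi(\Lambda_-)\Phi(K_-)^*\;,\qquad
  U=-\Phi(\Lambda_-)\Phi(\Lambda_+)^*\;.
\]
These unitaries differ from the identity by operators of trace class. Their
$(-1)$-eigenspaces are isomorphic to $\Lambda_\pm\cap K_\pm^\perp$
and~$\Lambda_+\cap\Lambda_-$, respectively. We use the logarithm with imaginary
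part in~$(-\pi,\pi]$.

\begin{thm}[{\cite[Theorem~5.10]{KiLe}}]\label{thm:KL}
  For any Lagrangians $L_\pm\subset\ker A$,
  \[
    (\eta+h)(P)-(\eta+h)(P_+)-(\eta+h)(P_-)
    =\frac1{\pi i}\bigl(\tr\log U-\tr\log U_+-\tr\log U_-\bigr)\;.
  \]
\end{thm}

\begin{prop}\label{prop:crit}
  Assume that $L_\pm\subset\Lambda_\pm$, and that
  \begin{equation}\label{eq:pos}
    \pm\ip{Af,f}>0\qquad
    \text{for all smooth }f\in\Lambda_\pm\setminus\{0\}
    \text{ with }f\perp L_\pm\;.
  \end{equation}
  Then $\eta(P)=\eta(P_+;L_+)+\eta(P_-;L_-)+m(L_+,L_-)$.
\end{prop}

\begin{proof}
  Let $S_\pm$ be the projection onto~$\Lambda_\pm$ minus the projection
  onto~$K_\pm$. An element $f\in\Lambda_\pm\cap K_\pm^\perp$ is smooth, since
  $f=S_\pm f$. It lies in $F_\mp\oplus\gamma L_\pm$, so $\pm\ip{Af,f}\le0$, and
  $f=0$ by~\eqref{eq:pos}. Applying~$\gamma$, we see that
  $\Lambda_\pm^\perp\cap K_\pm=0$ as well. The projection
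  $\Lambda_\pm\to K_\pm$ is Fredholm because $S_\pm$ is compact, so it is an
  isomorphism. Thus $\Lambda_\pm$ is the graph of an operator
  $T_\pm\colon K_\pm\to K_\pm^\perp$. This operator is the inverse of the
  projection followed by~$S_\pm$, so it is of trace class and has smooth
  values.

  As $\Lambda_\pm$ contains~$L_\pm$ and is Lagrangian, it is orthogonal
  to~$\gamma L_\pm$. So $T_\pm$ vanishes on~$L_\pm$ and maps $F_\pm$
  to~$F_\mp$. Put $\norm f_A^2=\ip{\abs Af,f}$. Then \eqref{eq:pos} for
  $f+T_\pm f$ reads
  \begin{equation}\label{eq:contr}
    \norm{T_\pm f}_A<\norm f_A\qquad
    \text{for all smooth }f\in F_\pm\setminus\{0\}\;.
  \end{equation}

  For $z\in[0,1]$, let $\Lambda^z_\pm$ be the graph of~$zT_\pm$. A graph
  over~$K_\pm$ is Lagrangian if and only if $\gamma$ times the operator is
  selfadjoint. So $\Lambda_\pm^z$ is a path of Lagrangians from $K_\pm$
  to~$\Lambda_\pm$, and $\Lambda_\pm^z\cap K_\pm^\perp=0$. We claim that
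  \begin{equation}\label{eq:inter}
    \Lambda^z_+\cap\Lambda^z_-=L_+\cap L_-\qquad\text{for all }z\in[0,1]\;.
  \end{equation}
  Indeed, the components $f_\pm\in F_\pm$ of an element of the intersection
  satisfy $f_\mp=zT_\pm f_\pm$. They are therefore smooth, and they vanish
  by~\eqref{eq:contr}.

  Define $U^z_\pm$ and $U^z$ as above, with $\Lambda^z_\pm$ in place
  of~$\Lambda_\pm$, and put
  \[
    I(z)=\frac1{\pi i}\bigl(\tr\log U^z-\tr\log U^z_+-\tr\log U^z_-\bigr)\;.
  \]
  The three unitaries are continuous in~$z$ for the trace norm. For each of
  them, the multiplicity of the eigenvalue~$-1$ is constant. So the rest of the
  spectrum stays away from~$-1$, and $I$ is continuous. On the other hand
  $U^z=U^z_-U^0U^z_+$, so $e^{\pi iI(z)}=\det U^0$ by multiplicativity of the
  Fredholm determinant. Hence $I$ is constant.

  At $z=0$ we have $U^0_\pm=1$, and $U^0$ is the identity on the complement
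  of~$\ker A$. On the $(-i)$-eigenspace of~$\gamma$ in~$\ker A$ it acts as
  $-R_{L_-}R_{L_+}$, with eigenvalues~$e^{i\beta_j}$ in the notation
  of~\eqref{eq:maslov}. Therefore
  \[
    I(1)=I(0)=m(L_+,L_-)+\dim(L_+\cap L_-)\;.
  \]
  By \eqref{eq:kernels} and~\eqref{eq:inter}, $h(P_\pm)=0$ and
  $h(P)=\dim(L_+\cap L_-)$. Now apply Theorem~\ref{thm:KL}.
\end{proof}

\subsection{The Modified Dirac Operator}\label{sub:mod}
We recall the operator used in~\cite[Section~5.1]{CGN}. Work on
$(M_{\pm,\ell},g_{\pm,\ell})$, with spin Dirac operator~$D'$, and write $c_v$
for Clifford multiplication by~$\del_{v_\pm}$. Clifford multiplication
by~$\phy_{\pm,\ell}$ has a simple eigenvalue of absolute value close to~$7$.
Let $s$ be a unit eigenspinor, with signs chosen so that the spinors on the two
halves agree along~$X$. The derivative $\nabla\phy_{\pm,\ell}$ is negligible,
is supported in $\{\ell\le t_\pm\le\ell+1\}$, and vanishes in the
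direction~$\del_{v_\pm}$. Hence the same is true of~$\nabla s$. In particular,
$D'c_vs=-c_vD's$.

Let $\Pi$ be the pointwise projection onto $\Span\{s,c_vs\}$. Define a bundle
endomorphism~$Q$ by
\[
  Qs=D's\;,\qquad Qc_vs=D'c_vs\;,\qquad Q=Q\Pi\;.
\]
It anticommutes with~$c_v$. An endomorphism of a plane that anticommutes with
the rotation by~$\frac\pi2$ is symmetric, so $\Pi Q=Q^*\Pi$. The
\emph{modified Dirac operator} is
\[
  D_{\pm,\ell}=D'-Q-Q^*+\Pi Q\;.
\]
It annihilates $s$ and~$c_vs$, and it differs from~$D'$ by a negligible
symmetric endomorphism that vanishes near~$X$.

Near~$X$, write this operator as $\gamma(\del_t+A)$ with $\gamma=c_t$. Since
$X$ is scalar flat, $\ker A$ consists of parallel spinors. The map
$\xi\mapsto c_\xi s$ identifies the tangent bundle with~$s^\perp$, so $\ker A$
has the basis $s$, $\gamma s$, $c_{v_+}s$, $c_{u_+}s$. Let $e_1,\dots,e_4$ be
an oriented orthonormal frame of~$\Sigma$. Antiselfdual $2$-forms on~$\Sigma$
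generate rotations that preserve the $G_2$-structure, so they annihilate~$s$.
Thus $c_{e_1}c_{e_2}s=c_{e_3}c_{e_4}s$, and $c_{e_1}\cdots c_{e_4}s=-s$. Now
\eqref{eq:vol} and~\eqref{eq:orient} give $\gamma c_{v_+}s=c_{u_+}s$, and
\eqref{eq:match} gives $c_{v_-}s=e^{\thet\gamma}c_{v_+}s$. So the subspaces
\[
  L_{D_\pm}=\Span\{s,c_{v_\pm}s\}\subset\ker A
\]
are Lagrangian, and by \eqref{eq:maslov} and~\eqref{eq:lines},
\begin{equation}\label{eq:LD}
  L_{D_+}\cap L_{D_-}=\R s\qquad\text{and}\qquad
  m(L_{D_+},L_{D_-})=\saw\pi+\saw\rho=\frac\rho\pi\;.
\end{equation}
Each $\sigma\in L_{D_\pm}$ extends over~$M_{\pm,\ell}$ as a constant linear
combination~$\hat\sigma$ of $s$ and~$c_{v_\pm}s$. With $L^2$-norms on
$M_{\pm,\ell}$ and~$X$,
\begin{equation}\label{eq:ext}
  D_{\pm,\ell}\hat\sigma=0\;,\qquad
  \norm{\nabla\hat\sigma}\le\eps\norm\sigma\;,\qquad
  \norm{\hat\sigma}^2\le C\ell\norm\sigma^2\;.
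\end{equation}

\subsection{An Inequality on the Halves}
The following estimate is the only one we need. It includes the assertion that
its right hand side is nonnegative.

\begin{prop}\label{prop:ineq}
  Let $\psi$ be a smooth spinor on~$M_{\pm,\ell}$ whose boundary value~$f$ is
  orthogonal to~$L_{D_\pm}$. Then
  \begin{equation}\label{eq:ineq}
    \frac1{C\ell^2}\bigl(\norm\psi^2+\ell\norm f^2\bigr)
    \le2\,\norm{D_{\pm,\ell}\psi}^2\pm\ip{Af,f}\;.
  \end{equation}
\end{prop}

\begin{proof}
  There is no nonzero parallel vector field~$\xi$ on~$V_\pm$. For its limit at
  infinity would be a combination of $\del_{t_\pm}$ and~$\del_{u_\pm}$, and both
  coefficients vanish by the divergence theorem, applied to~$\xi$ and to its
  image under the complex structure. Hence the parallel spinors
  on~$(M_\pm,g_\pm)$ are spanned by $s$ and~$c_{v_\pm}s$. The spaces of parallel
  spinors on the compact sets $Z=M_\pm\setminus\{t_\pm>t_0\}$ decrease as $t_0$
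  grows. So we can fix $t_0$ such that $Z$ carries no further parallel spinors.
  For $\ell>t_0$, the metric on~$Z$ does not depend on~$\ell$.

  By the Poincar\'e inequality on~$Z$, there is $\sigma\in L_{D_\pm}$ with
  $\norm{\psi-\hat\sigma}_{H^1(Z)}\le C\norm{\nabla\psi}$. Consider the function
  $q=\abs{\psi-\hat\sigma}$ on~$M_{\pm,\ell}$. By Kato's inequality
  and~\eqref{eq:ext}, $\norm{dq}\le\norm{\nabla\psi}+\eps\norm\sigma$. The trace
  theorem on~$Z$ bounds~$q$ in $L^2$ on the slice $t_\pm=t_0$. On the end, the
  metric is uniformly equivalent to the product metric. So integration in the
  $t_\pm$-direction and the Cauchy-Schwarz inequality give
  \begin{equation}\label{eq:slice}
    \norm q^2_{L^2(\{\tau\}\times X)}
    \le C\ell\,\bigl(\norm{\nabla\psi}^2+\eps\norm\sigma^2\bigr)
    \qquad\text{for }t_0\le\tau\le\ell+2\;.
  \end{equation}
  At the boundary, the left hand side is $\norm f^2+\norm\sigma^2$, because
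  $f\perp\sigma$. Absorbing the last term, we get
  $\norm f^2+\norm\sigma^2\le C\ell\norm{\nabla\psi}^2$. We now integrate
  \eqref{eq:slice} over~$\tau$ and use~\eqref{eq:ext} to obtain
  \begin{equation}\label{eq:poincare}
    \norm\psi^2+\ell\norm f^2\le C\ell^2\norm{\nabla\psi}^2\;.
  \end{equation}

  The boundary is totally geodesic, with inward normal~$\pm\del_t$. So the
  integrated Lichnerowicz formula reads
  \[
    \norm{\nabla\psi}^2+\frac14\int\scal\,\abs\psi^2
    =\norm{D'\psi}^2\pm\ip{Af,f}\;.
  \]
  Because $\scal$ and $D'-D_{\pm,\ell}$ are negligible, it follows that
  \[
    \norm{\nabla\psi}^2
    \le2\,\norm{D_{\pm,\ell}\psi}^2\pm\ip{Af,f}+\eps\norm\psi^2\;.
  \]
  Insert this into~\eqref{eq:poincare} and absorb the last term.
\end{proof}

\subsection{The \texorpdfstring{$\eta$}{eta}-Invariant of the Spin Dirac
  Operator}
We apply Proposition~\ref{prop:ineq} twice: once to glue, and once to return to
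the $G_2$-metric. The lengths are as in~\eqref{eq:lengths}.

\begin{prop}\label{prop:D}
  Up to a negligible error, the spin Dirac operator of~$(M_\ell,\bar g_\ell)$
  has $\eta$-invariant
  \[
    \eta(D_{+,\ell_+};L_{D_+})+\eta(D_{-,\ell_-};L_{D_-})+\frac\rho\pi\;.
  \]
\end{prop}

\begin{proof}
  The operators $D_{\pm,\ell_\pm}$ define an operator~$D^\circ$
  on~$(M_\ell,g^\circ)$. We have $L_{D_\pm}\subset\Lambda_\pm$
  by~\eqref{eq:ext}, and \eqref{eq:ineq} for solutions of $D^\circ\psi=0$ on
  either half implies~\eqref{eq:pos}. By Proposition~\ref{prop:crit}
  and~\eqref{eq:LD}, the displayed expression is exactly~$\eta(D^\circ)$.

  Next, let $\psi$ be a smooth spinor on~$M_\ell$ such that $f=\psi|_X$ is
  orthogonal to~$s|_X$. This condition has codimension one. Let $\sigma_\pm$ be
  the projection of~$f$ to~$L_{D_\pm}$. Apply \eqref{eq:ineq} to
  $\psi-\hat\sigma_\pm$ on~$M_{\pm,\ell_\pm}$ and add the results. Because
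  $A\sigma_\pm=0$, the boundary terms cancel, and
  \[
    \sum_\pm\Bigl(\norm{\psi-\hat\sigma_\pm}^2_{L^2(M_{\pm,\ell_\pm})}
    +\ell\norm{f-\sigma_\pm}^2\Bigr)\le C\ell^2\norm{D^\circ\psi}^2\;.
  \]
  The finite-dimensional spaces~$L_{D_\pm}$ intersect only in~$\R s$, and
  $f\perp s$. Hence
  \[
    \norm{\sigma_\pm}\le\norm f
    \le C\bigl(\norm{f-\sigma_+}+\norm{f-\sigma_-}\bigr)\;.
  \]
  Together with~\eqref{eq:ext}, this gives
  \begin{equation}\label{eq:gap}
    \norm\psi\le C\ell\,\norm{D^\circ\psi}\;.
  \end{equation}

  Write $D^\circ$ as the spin Dirac operator of~$g^\circ$ plus an
  endomorphism~$E$. Let $D_w$ be the spin Dirac operator of~$g_w$
  plus~$(1-w)E$, acting on a fixed Hilbert space as in Section~\ref{sub:var}.
  Then $D_w-D^\circ$ is a first order operator with negligible coefficients. By
  the Lichnerowicz formula for~$g^\circ$, all spinors~$\psi$ satisfy
  \[
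    \norm{(D_w-D^\circ)\psi}\le\eps\bigl(\norm{D^\circ\psi}+\norm\psi\bigr)\;.
  \]
  So \eqref{eq:gap} also holds for~$D_w$, on the same subspace of codimension
  one and with a constant~$C$ independent of~$w$. Therefore $D_w$ has at most
  one eigenvalue, counted with multiplicity, of absolute value less
  than~$1/(C\ell)$. Since $\norm{D_ws}\le\eps\norm s$, there is such an
  eigenvalue~$\lambda_w$, and it is negligible.

  We can thus use~\eqref{eq:var} with $\delta=1/(2C\ell)$, and we find that
  $\eta(D_w)-\Sign\lambda_w$ changes by a negligible amount along the path.
  Finally, $\lambda_0=0$ because $D^\circ s=0$, and $\lambda_1=0$ because
  $\bar g_\ell$ has a parallel spinor.
\end{proof}

\subsection{A Proof of Theorem~\ref{Thm:main}}

\begin{dfn}\label{def:halves}
  As in~\cite[Section~5.7]{CGN}, put
  \[
    \bar\nu(M_\pm,g)=\lim_{\ell\to\infty}\nu_\pm(\ell)\;,\qquad\text{where }
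    \nu_\pm(\ell)=3\,\eta(B_{\pm,\ell};L_{B_\pm})
    -24\,\eta(D_{\pm,\ell};L_{D_\pm})\;.
  \]
\end{dfn}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
  Put $n(\ell)=\bar\nu(M_\ell,\bar g_\ell)$, which is an integer by
  Section~\ref{sub:int}. By Propositions \ref{prop:B} and~\ref{prop:D}, there is
  $a>0$ such that
  \begin{equation}\label{eq:final}
    n\Bigl(\frac{x+y}2\Bigr)=\nu_+(x)+\nu_-(y)
    -72\,\frac\rho\pi+3\,m_\rho(\latc;N_+,N_-)+O(e^{-ax})
  \end{equation}
  for all large real $x$, $y$ with $\abs{x-y}\le1$. Use this for the pairs
  $(x,x)$, $(y,y)$, $(x,y)$ and~$(y,x)$. It follows that the integer
  $n(x)+n(y)-2n\bigl(\frac{x+y}2\bigr)$ is negligible, and so it vanishes for
  large~$x$. Repeated bisection gives
  \[
    n(y)-n(x)=2^k\Bigl(n\bigl(x+2^{-k}(y-x)\bigr)-n(x)\Bigr)
    \qquad\text{for all }k\ge0\;.
  \]
  An integer divisible by every power of~$2$ is zero, so $n$ is eventually
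  constant. Now \eqref{eq:final} shows that $\nu_\pm(x)-\nu_\pm(y)=O(e^{-ax})$
  whenever $\abs{x-y}\le1$. Hence both limits in Definition~\ref{def:halves}
  exist, and the theorem follows by letting $x=y\to\infty$
  in~\eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:main}]
  If $k_\pm\le2$, the reflection $v_\pm\mapsto-v_\pm$ commutes with~$\Gamma_\pm$.
  It induces an orientation reversing isometry~$\kappa$ of~$M_{\pm,\ell}$ that
  preserves~$t$. On even forms, $\kappa^*$ anticommutes with $B_{\pm,\ell}$
  and~$\gamma$. On $V_\pm\times S^1$ the spinor bundle is pulled back
  from~$V_\pm$, so $c_v\kappa^*$ acts on spinors, and this action descends
  to~$M_{\pm,\ell}$. It anticommutes with $D'$, $Q$, $Q^*$ and~$\gamma$ and
  commutes with~$\Pi$, so it anticommutes with~$D_{\pm,\ell}$. In both cases the
  map commutes with~$A$ and preserves the Lagrangian, and hence the boundary
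  condition. Both spectra are therefore symmetric, and $\nu_\pm(\ell)=0$.
\end{proof}

\end{document}
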